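# A local limit theorem for Jack structure constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquereaux and Zuber proposed that the rescaled structure constants of zonal polynomials approach the eigenvalue density of a sum of two random real symmetric matrices with given spectra. We prove this pointwise off the singular hyperplanes of Horn's problem, and for Jack polynomials with any parameter $\theta>0$. In $N$ variables, we show that the convergence is locally uniform across these hyperplanes, with a continuous limit, exactly when $\theta>2/N$. The proof uses the Knizhnik–Zamolodchikov system.

## 1. Introduction and the main results

This paper determines the asymptotics of individual structure constants of Jack polynomials in a fixed number of variables (Theorems 1.2 and 1.3).

For Schur polynomials the answer goes back to Heckman [He] and Guillemin–Sternberg [GS]: large Littlewood–Richardson coefficients describe the eigenvalue density of a sum of two random Hermitian matrices. Coquereaux and Zuber [CZ] studied the real and quaternionic densities and proposed, with numerical support, that zonal polynomials play the same role there.

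The limit transition from Jack polynomials to Bessel functions [OO] gives such a statement only after summing against test functions, so it does not control a single coefficient. For a general parameter, the expected limit is the $\beta$-addition of Gorin and Marcus [GM], which is defined only as a distribution. There has also been recent progress on Stanley's conjectures [St] about these coefficients; see Safonkin [Sa] and the work of Mickler reported there. We do not use that work, and we assume no positivity of the coefficients.

The rest of this section fixes notation and states the results. Section 2 recalls Jack polynomials and the differential system attached to them. Section 3 expresses both sides of the limit relation as oscillatory integrals. Section 4 estimates these integrals by means of the system.

Fix $N\ge2$ and $\theta>0$. All partitions have at most $N$ parts. For $a\in\mathbb R^N$ and $I\subset\{1,\dots,N\}$ put
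$$|a|=\sum_j a_j,\qquad a_I=\sum_{j\in I}a_j,\qquad V(a)=\prod_{j<l}|a_j-a_l| .$$
Euclidean and operator norms are written $\|\cdot\|$. Let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha=1/\theta$ [Mac, VI.10]. Define
$$\Omega_\lambda(u)=\frac{P_\lambda(e^{iu_1},\dots,e^{iu_N})}{P_\lambda(1^N)},\qquad \Omega_\mu\Omega_\nu=\sum_\lambda g^\lambda_{\mu\nu}\,\Omega_\lambda .$$
The values $\theta=\frac12,1,2$ give the zonal, Schur and quaternionic zonal polynomials.

Let $E(x,z)$ be the *Dunkl kernel*, the entire function determined by $E(0,z)=1$ and
$$\Bigl(\partial_{x_j}+\theta\sum_{l\ne j}\frac{1-s_{jl}}{x_j-x_l}\Bigr)E(x,z)=z_jE(x,z),\tag{1.1}$$
where $s_{jl}$ exchanges $x_j$ and $x_l$. For real $x$ it satisfies
$$\overline{E(x,z)}=E(x,\bar z),\qquad |E(x,z)|\le e^{\|x\|\,\|\operatorname{Re}z\|};\tag{1.2}$$
see [Rö]. The *Bessel function* is $B(a,\xi)=\frac1{N!}\sum_{\sigma\in S_N}E(\sigma\xi,ia)$. It is symmetric in each argument. Summing (1.1) over $j$ gives $B(a,\xi+s\mathbf 1)=e^{is|a|}B(a,\xi)$, where $\mathbf 1=(1,\dots,1)$.

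Put
$$\gamma=\prod_{j=1}^N\frac{\Gamma(\theta)}{\Gamma(j\theta)},\qquad Z=\frac{(2\pi)^{N/2}N!}{\gamma}.$$
For symmetric $\varphi\in C_c^\infty(\mathbb R^N)$, the transform $\widehat\varphi(\xi)=\int\varphi(c)\overline{B(c,\xi)}V(c)^{2\theta}dc$ is a Schwartz function. The inversion formula [dJ, Rö] reads
$$\varphi(c)=Z^{-2}\int_{\mathbb R^N}\widehat\varphi(\xi)B(c,\xi)V(\xi)^{2\theta}d\xi .\tag{1.3}$$
The *$\beta$-sum* of $a,b\in\mathbb R^N$, with $\beta=2\theta$, is the distribution
$$\langle a\boxplus b,\varphi\rangle=Z^{-2}\int_{\mathbb R^N}\widehat\varphi(\xi)B(a,\xi)B(b,\xi)V(\xi)^{2\theta}d\xi .\tag{1.4}$$

Suppose $\theta=\frac12,1$ or $2$. Take independent, uniformly distributed self-adjoint matrices $X,Y$ over $\mathbb R,\mathbb C$ or $\mathbb H$ respectively, with spectra $a,b$. The Fourier transform of the law of $X$ at $\operatorname{diag}(\xi)$ is $B(a,\xi)$; see [GM, §2]. Hence, by (1.3), $a\boxplus b$ is the law of the spectrum of $X+Y$. Its density is the *Horn density*.

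All densities below refer to $dc_1\cdots dc_{N-1}$ on the set $\{c_1\ge\dots\ge c_N,\ |c|=|a|+|b|\}$.

A *triple* consists of weakly decreasing $a,b,c\in\mathbb R^N$ with $|a|+|b|=|c|$. The *walls* are the hyperplanes
$$a_I+b_J=c_K,\qquad 1\le \#I=\#J=\#K\le N-1.$$
The Horn density can be singular on the walls, and in the real case it can diverge there [CZ, CMZ]. We call a triple

- *generic* if it lies on no wall and $c$ has distinct entries;
- *regular* if each of $a,b,c$ has distinct entries.

The proposal in [CZ] is informal. We make it precise as follows.

**Conjecture 1.1** (after Coquereaux–Zuber). Let $\theta=\frac12$ or $2$, and let $(a,b,c)$ be a generic triple of partitions. As $k\to\infty$, the number $k^{N-1}g^{kc}_{ka,kb}$ tends to the Horn density at $c$.

We prove the following stronger statement.

**Theorem 1.2.** For every $\theta>0$ there is a $C^\infty$ function $p(c\mid a,b)$ on the generic triples with the following properties.

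1. The distribution $a\boxplus b$ has density $p(\,\cdot\mid a,b)$ on the set of $c$ for which $(a,b,c)$ is generic.
2. Let $\mathcal K$ be a compact set of generic triples and let $\varepsilon>0$. There is a constant $C$ such that
$$\Bigl|\,k^{N-1}g^\lambda_{\mu\nu}-p\bigl(\tfrac\lambda k\bigm|\tfrac\mu k,\tfrac\nu k\bigr)\Bigr|\le Ck^{-1+\varepsilon}\tag{1.5}$$
for all integers $k\ge1$ and all partitions with $(\mu,\nu,\lambda)/k\in\mathcal K$.

The function $p$ is given by (4.4). On the walls there is a sharp threshold.

**Theorem 1.3.**

1. If $\theta>2/N$, then $p$ extends continuously to all regular triples and is the density of $a\boxplus b$ there. The left side of (1.5) tends to $0$ uniformly on each compact set of regular triples.
2. If $\theta\le 2/N$, then no continuous function on the regular triples has this convergence property.

**Corollary 1.4.** Conjecture 1.1 holds, and its limit is positive exactly when $c$ occurs as the spectrum of $X+Y$. The convergence also holds at every regular triple on the walls, for all $N$ in the quaternionic case and for $N\ge5$ in the real case.

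## 2. Jack polynomials

This section collects what we need about Jack polynomials. The main tool is Lemma 2.3, which treats them together with the Bessel functions. Put
$$\Delta(u)=\prod_{j<l}\Bigl|2\sin\frac{u_j-u_l}2\Bigr|^{2\theta}.$$

**Proposition 2.1** ([Mac, VI.10], [St]). The functions $P_\lambda(e^{iu})$ are orthogonal on $[0,2\pi]^N$ for the weight $\Delta$. With $d_{jl}=\lambda_j-\lambda_l+\theta(l-j)$,
$$\frac1{N!(2\pi)^N}\int|P_\lambda(e^{iu})|^2\Delta(u)\,du=\prod_{j<l}\frac{\Gamma(d_{jl}+\theta)\Gamma(d_{jl}+1-\theta)}{\Gamma(d_{jl})\Gamma(d_{jl}+1)},\tag{2.1}$$
$$P_\lambda(1^N)=\gamma\prod_{j<l}\frac{\Gamma(d_{jl}+\theta)}{\Gamma(d_{jl})}.\tag{2.2}$$

Let $\rho_j=(N+1-2j)/2$. We write the Cherednik operators in the form
$$\mathcal Y_j=x_j\partial_{x_j}+\frac\theta2\sum_{l\ne j}\frac{x_j+x_l}{x_j-x_l}(1-s_{jl})+\frac\theta2\sum_{l\ne j}\operatorname{sgn}(l-j)\,s_{jl}.$$
These are the operators of [KS], multiplied by $\theta$ and shifted by $\theta(N-1)/2$.

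**Proposition 2.2** (Opdam [Op], Knop–Sahi [KS]). For every partition $\lambda$ there is a nonzero polynomial $E_\lambda$ with nonnegative coefficients such that $\mathcal Y_jE_\lambda=(\lambda_j+\theta\rho_j)E_\lambda$ for all $j$. Its symmetrization is a multiple of $P_\lambda$.

We now introduce a scale parameter $h$.

- If $h=1/k$ and $\lambda=ka$ is a partition, put $G^h_a(\xi)=E_\lambda(e^{ih\xi})/E_\lambda(1^N)$.
- If $h=0$, put $G^0_a(\xi)=E(\xi,ia)$.

Statements involving $h$ and $a$ always refer to one of these cases. Let $\Psi^h_a(\xi)\in\mathbb C^{S_N}$ be the vector with components $G^h_a(\xi_{\sigma(1)},\dots,\xi_{\sigma(N)})$.

For real $a$ and $\xi$, each component has modulus at most $1$, and equals $1$ at $\xi=0$. The mean of the components is $\Omega_\lambda(h\xi)$ if $h>0$, and $B(a,\xi)$ if $h=0$.

Write $\xi_{jl}=\xi_j-\xi_l$ and
$$\kappa_h(s)=\frac h2\cot\frac{hs}2,\qquad \kappa_0(s)=\frac1s .$$
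Let $S_{jl}$ be the permutation matrix of left multiplication by the transposition $(j\,l)$. It is Hermitian and satisfies $0\le1-S_{jl}\le2$. Let $L_j(a)$ be the diagonal matrix with entries $a_{\sigma^{-1}(j)}$.

The next lemma is a form of the Knizhnik–Zamolodchikov system of Matsuo [Mat] and Cherednik [Ch].

**Lemma 2.3.** There are constant matrices $A_j$, depending only on $N$ and $\theta$, such that away from the poles of the coefficients
$$\partial_{\xi_j}\Psi^h_a=\Bigl(iL_j(a)-\theta\sum_{l\ne j}\kappa_h(\xi_{jl})(1-S_{jl})+hA_j\Bigr)\Psi^h_a .\tag{2.3}$$

**Proof.** Substitute $x=e^{ih\xi}$ in Proposition 2.2. For $G=G_a^h$ this gives
$$\partial_{\xi_j}G=i(a_j+h\theta\rho_j)G-\theta\sum_{l\ne j}\kappa_h(\xi_{jl})(1-s_{jl})G-\frac{ih\theta}2\sum_{l\ne j}\operatorname{sgn}(l-j)s_{jl}G .$$
For $h=0$ the same equation is (1.1).

In the component indexed by $\sigma$, the variable $\xi_j$ occupies position $\sigma^{-1}(j)$. Exchanging $\xi_j$ and $\xi_l$ gives the component indexed by $(j\,l)\sigma$. This proves (2.3), with $hA_j$ collecting the terms that contain $\rho$ or $\operatorname{sgn}$. ∎

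The function $\frac12\cot\frac x2-\frac1x$ is smooth on $(-2\pi,2\pi)$. Therefore, if $s>0$ and $hs\le2\pi-\pi/N$, then
$$|\kappa_h(s)-s^{-1}|\le Ch,\qquad |\kappa_h^{(m)}(s)|\le C_m s^{-1-m}\quad(m\ge0).\tag{2.4}$$

We shall work in *gap coordinates*. For $y\in\mathbb R_{\ge0}^{N-1}$ put $\xi_j=y_j+\dots+y_{N-1}$ and $\xi_N=0$. Write $|y|=\sum_r y_r$ and
$$\mathcal D_h=\{y\in\mathbb R_{\ge0}^{N-1}: h|y|\le2\pi-\pi/N\}.$$
We have $\partial_{y_r}=\partial_{\xi_1}+\dots+\partial_{\xi_r}$. When (2.3) is summed over $j\le r$, the terms with $j,l\le r$ cancel because $\kappa_h$ is odd. Thus
$$\partial_{y_r}\Psi^h_a=\Bigl(iD_r(a)-\theta\sum_{j\le r<l}\kappa_h(\xi_{jl})(1-S_{jl})+h\sum_{j\le r}A_j\Bigr)\Psi^h_a ,\tag{2.5}$$
where $D_r(a)=\sum_{j\le r}L_j(a)$.

Two features of (2.5) will be used. The diagonal entries of $D_r(a)$ are the sums $a_I$ with $\#I=r$. Also, every $\xi_{jl}$ that occurs is at least $y_r$. By continuity, (2.5) therefore holds throughout $\mathcal D_h\cap\{y_r>0\}$, even where other gaps vanish.

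**Lemma 2.4.** On $\mathcal D_h$ we have $\|\Psi^h_a-\Psi^0_a\|\le Ch|y|$, where $C$ depends only on $N$ and $\theta$.

**Proof.** By continuity we may assume that all gaps are positive. Put $\delta(s)=\Psi^h_a(s\xi)-\Psi^0_a(s\xi)$. By (2.3) and (2.4), for $0<s\le1$,
$$\delta'(s)=\Bigl(i\sum_j\xi_jL_j(a)-\frac\theta s\sum_{j<l}(1-S_{jl})\Bigr)\delta(s)+e(s),\qquad \|e(s)\|\le Ch|y| .$$
The matrix in parentheses has nonpositive Hermitian part. Hence $(\|\delta\|^2)'\le2\|e\|\,\|\delta\|$. Since $\delta(0)=0$, the claim follows. ∎

## 3. Structure constants and oscillatory integrals

We now express both sides of (1.5) through one family of integrals. For a triple $(a,b,c)$ put
$$W_h(y)=\prod_{j<l}\Bigl(\frac2h\sin\frac{h\xi_{jl}}2\Bigr)^{2\theta},\qquad W_0(y)=\prod_{j<l}\xi_{jl}^{2\theta},$$
$$\Xi_h=W_h\cdot\Psi^h_a\otimes\Psi^h_b\otimes\overline{\Psi^h_c}.$$
Let $F_h$ be the mean of the components of $\Xi_h$. On $\mathcal D_h$ we have $0\le W_h\le W_0$.

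We need two cutoff functions. Choose a smooth $\psi$ that vanishes on $(-\infty,\pi/N]$ and is positive elsewhere. For $v\in\mathbb R_{\ge0}^{N-1}$ put $v_N=2\pi-|v|$ and
$$\eta(v)=\frac{\psi(v_N)}{\psi(v_1)+\dots+\psi(v_N)}.$$
Some $v_r$ is at least $2\pi/N$, so $\eta$ is smooth. It equals $1$ for $|v|\le\pi/N$ and vanishes for $|v|\ge2\pi-\pi/N$.

Choose also a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$I_h^R(a,b,c)=\int_{\mathcal D_h}\chi(|y|/R)\,\eta(hy)\,F_h(y)\,dy .$$
If $h>0$, this does not depend on $R$ once $R\ge2\pi/h$, and we call that value $I_h$.

**Proposition 3.1.** Let $h=1/k$, and let $(\mu,\nu,\lambda)=k(a,b,c)$ be a triple of partitions. Then
$$k^{N-1}g^\lambda_{\mu\nu}=\frac{\gamma^2V(c)^{2\theta}}{(2\pi)^{N-1}}\,I_h(a,b,c)\,\bigl(1+O(h)\bigr),$$
uniformly when the gaps of $c$ are bounded away from $0$.

**Proof.** By orthogonality,
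$$g^\lambda_{\mu\nu}=\frac{(2\pi)^{-N}\int\Omega_\mu\Omega_\nu\overline{\Omega_\lambda}\,\Delta\,du}{(2\pi)^{-N}\int|\Omega_\lambda|^2\Delta\,du}.$$
By (2.1), (2.2) and Stirling's formula, the denominator is
$$N!\,\gamma^{-2}V(c)^{-2\theta}h^{\theta N(N-1)}(1+O(h)).$$

The integrand of the numerator is symmetric. Since $|\lambda|=|\mu|+|\nu|$, it is also invariant under rotating all the points $e^{iu_j}$ together. So the numerator is $(N-1)!\,(2\pi)^{1-N}$ times the integral over $2\pi>u_1>\dots>u_N=0$.

On this simplex use the gaps $v_r=u_r-u_{r+1}$ for $r<N$, and $v_N=2\pi-u_1$. A cyclic shift of $(v_1,\dots,v_N)$ preserves both the measure and the integrand. The $N$ cyclic shifts of $\eta$ sum to $1$, so we may insert the factor $N\eta(v)$. The substitution $v=hy$ then turns the numerator into
$$N!\,(2\pi)^{1-N}h^{N-1+\theta N(N-1)}I_h .$$
Taking the quotient finishes the proof. ∎

**Proposition 3.2.** For symmetric $\varphi\in C_c^\infty(\mathbb R^N)$,
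$$\langle a\boxplus b,\varphi\rangle=\lim_{R\to\infty}\int\varphi(c)\,\frac{\gamma^2V(c)^{2\theta}}{(2\pi)^{N-1}}\,I_0^R(a,b,c)\,dc_1\cdots dc_{N-1},$$
where the integral is over weakly decreasing $c$ with $|c|=|a|+|b|$.

**Proof.** Restrict (1.4) to decreasing $\xi$, at the cost of a factor $N!$. Write such a vector as $\xi(y)+s\mathbf 1$; the Jacobian is $1$. Since $\widehat\varphi$ is a Schwartz function, we may insert $\chi(|y|/R)$ and let $R\to\infty$.

For fixed $y$, Fourier inversion in the single variable $|c|$ gives
$$\int_{\mathbb R}e^{is(|a|+|b|)}\widehat\varphi(\xi(y)+s\mathbf 1)\,ds=2\pi N!\int\varphi(c)\overline{B(c,\xi(y))}V(c)^{2\theta}dc_1\cdots dc_{N-1},$$
with the same domain as in the statement. Now exchange the integrals over $y$ and $c$, and use $2\pi(N!)^2Z^{-2}=\gamma^2(2\pi)^{1-N}$. ∎

## 4. Proof by the Knizhnik–Zamolodchikov system

Lemma 2.4 compares $I_h^R$ with $I_0^R$ for moderate $R$. It remains to show that large $y$ contributes little, uniformly in $h$. Put $d=N-1+\theta N(N-1)$.

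**Theorem 4.1.** Let $\mathcal K$ be a compact set of triples. The following bounds hold for $R\ge1$, with constants independent of $h$, of $R$, and of the triple in $\mathcal K$.

1. If $\mathcal K$ meets no wall, then for every $m>0$ and all $R'\ge R$,
$$|I_h^{R'}-I_h^R|\le C_mR^{-m}.\tag{4.1}$$
2. If $\mathcal K$ consists of regular triples and $\theta>2/N$, then
$$\int_{\mathcal D_h\cap\{|y|\ge R\}}|F_h(y)|\,dy\le CR^{1-\theta N/2}.\tag{4.2}$$

For the second part we first prove a decay estimate. Rösler and de Jeu [RdJ] obtained asymptotics of the Dunkl kernel inside a chamber by asymptotic integration of this system with $h=0$. We use the same idea, one gap at a time. For spherical functions on symmetric spaces, bounds of the following form are due to Marshall [Mar].

**Lemma 4.2.** If the gaps of $a$ are bounded away from $0$, then on $\mathcal D_h$, uniformly in $a$ and $h$,
$$\|\Psi_a^h(y)\|\le C\prod_{j<l}(1+\xi_{jl})^{-\theta}.$$

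**Proof.** Put $\Psi=\Psi^h_a$, $\ w=\prod_{j<l}(1+\xi_{jl})^\theta$ and $\Phi=w\Psi$. We can reach $y$ from $0$ inside $\mathcal D_h$ by raising the gaps one after another. So it suffices to fix all gaps except $s=y_r$ and prove $\|\Phi(s)\|\le C\|\Phi(0)\|$.

All sums in this proof run over $j\le r<l$. We write $D=D_r(a)$, with diagonal entries $D_\sigma$.

The nonzero entries of $S_{jl}$ lie at the positions $(\sigma,\tau)$ with $\tau=(j\,l)\sigma$. At such a position,
$$D_\tau-D_\sigma=a_{\sigma^{-1}(l)}-a_{\sigma^{-1}(j)}$$
is bounded away from $0$. Let $T_{jl}$ have entry $i/(D_\tau-D_\sigma)$ at these positions and $0$ elsewhere. Then $T_{jl}$ is Hermitian, is uniformly bounded, and satisfies $i(T_{jl}D-DT_{jl})=-S_{jl}$. Put
$$H=\theta\sum\frac{S_{jl}}{\xi_{jl}},\qquad Q=2\theta\sum\frac{T_{jl}}{\xi_{jl}}.$$
Then $i(QD-DQ)=-2H$. Since $\xi_{jl}\ge s$, we also have $\|H\|+\|Q\|\le C/s$ and $\|Q'\|\le C/s^2$. Fix a uniform $s_0\ge1$ such that $\|Q\|\le\frac12$ for $s\ge s_0$.

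*The range $0<s\le s_0$.* By (2.4), $\kappa_h(\xi_{jl})\ge-C$. Since $0\le 1-S_{jl}\le2$, equation (2.5) gives $(\|\Psi\|^2)'\le C\|\Psi\|^2$. In this range $w$ changes by a bounded factor. Hence $\|\Phi(s)\|\le C\|\Phi(0)\|$.

*The range $s\ge s_0$.* Here $w'/w=\theta\sum(1+\xi_{jl})^{-1}$. So (2.4) and (2.5) give
$$\Phi'=(iD+H+e)\Phi,\qquad \|e\|\le C(h+s^{-2}).$$
The quantity $\mathcal E=\langle(1+Q)\Phi,\Phi\rangle$ lies between $\frac12\|\Phi\|^2$ and $\frac32\|\Phi\|^2$. Its derivative is
$$\mathcal E'=\bigl\langle\bigl(2H+i(QD-DQ)\bigr)\Phi,\Phi\bigr\rangle+O(h+s^{-2})\|\Phi\|^2 .$$
The first term vanishes, so $\mathcal E'\le C(h+s^{-2})\mathcal E$. On $\mathcal D_h$ we have $hs\le2\pi$, so the integral of $h+s^{-2}$ over this range is at most $2\pi+1$. Gronwall's inequality gives $\mathcal E(s)\le C\mathcal E(s_0)$, as required. ∎

**Proof of Theorem 4.1.** (1) By summing a geometric series, it suffices to treat $R\le R'\le2R$.

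Apply (2.5) to the three tensor factors of $\Xi_h$, and use $\partial_{y_r}\log W_h=2\theta\sum_{j\le r<l}\kappa_h(\xi_{jl})$. This gives
$$\partial_{y_r}\Xi_h=(i\mathbf D_r+M_r)\,\Xi_h,\qquad M_r=\sum_{j\le r<l}\kappa_h(\xi_{jl})K_{jl}+hK_r',\tag{4.3}$$
where $K_{jl}$ and $K'_r$ are constant matrices depending only on $N$ and $\theta$. The matrix $\mathbf D_r$ is diagonal, with entries $a_I+b_J-c_K$ for $\#I=\#J=\#K=r$. Since $\mathcal K$ avoids the walls, $\mathbf D_r^{-1}$ exists and is uniformly bounded.

Choose a smooth partition of unity $\omega_1,\dots,\omega_{N-1}$ on $\mathbb R_{\ge0}^{N-1}\setminus\{0\}$, homogeneous of degree $0$, with $y_r\ge|y|/(2N)$ on the support of $\omega_r$. Let $\mathbf e$ be the row vector that takes the mean of the components. Then
$$I_h^{R'}-I_h^R=\sum_r\int\phi_r\,\Xi_h\,dy,\qquad \phi_r=\bigl(\chi(|y|/R')-\chi(|y|/R)\bigr)\,\eta(hy)\,\omega_r(y)\,\mathbf e .$$

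On the support of $\phi_r$ we have
$$R\le|y|\le4R,\qquad y_r\ge R/(2N),\qquad h\le2\pi/R.$$
Hence, by (2.4), for each $n\ge0$,
$$\|\partial_{y_r}^n\phi_r\|\le C_nR^{-n},\qquad \|\partial_{y_r}^nM_r\|\le C_nR^{-1-n}$$
on that support. By (4.3), $\Xi_h=(i\mathbf D_r)^{-1}(\partial_{y_r}-M_r)\Xi_h$. Integration by parts in $y_r$ produces no boundary terms, and yields
$$\int\phi_r\,\Xi_h\,dy=\int(\mathcal T\phi_r)\,\Xi_h\,dy,\qquad \mathcal T\phi=-(\partial_{y_r}\phi)(i\mathbf D_r)^{-1}-\phi\,(i\mathbf D_r)^{-1}M_r .$$

Repeat this $n$ times. By the Leibniz rule, $\|\mathcal T^n\phi_r\|\le C_nR^{-n}$. The support has volume $O(R^{N-1})$, and on it $\|\Xi_h\|\le CW_0\le C'R^{\theta N(N-1)}$. So the integral is $O(R^{d-n})$. Taking $n\ge d+m$ proves (4.1).

(2) Lemma 4.2 and the bound $W_h\le W_0$ give
$$|F_h|\le C\prod_{j<l}(1+\xi_{jl})^{-\theta}.$$

Arrange the gaps as $y_{(1)}\ge\dots\ge y_{(N-1)}$. Assign each pair $j<l$ to the first gap in this list that occurs in $\xi_{jl}=y_j+\dots+y_{l-1}$. Let $e_n$ be the number of pairs assigned to $y_{(n)}$.

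The first $n$ gaps cut $\{1,\dots,N\}$ into $n+1$ nonempty blocks, and $e_1+\dots+e_n$ counts the pairs lying in different blocks. This count is smallest when $n$ of the blocks are singletons. Therefore
$$e_1+\dots+e_n\ge nN-\tfrac12n(n+1)\ge\tfrac12nN .$$
Summation by parts, applied to the decreasing nonnegative sequence $\log(1+y_{(n)})$, now gives
$$\prod_{j<l}(1+\xi_{jl})\ge\prod_n(1+y_{(n)})^{e_n}\ge\prod_r(1+y_r)^{N/2}.$$
Thus $|F_h|\le C\prod_r(1+y_r)^{-\theta N/2}$. If $|y|\ge R$, then some $y_r\ge R/N$. Since $\theta N/2>1$, integration gives (4.2). ∎

**Proof of Theorem 1.2.** By (4.1), the limit $I_0=\lim_{R\to\infty}I_0^R$ exists locally uniformly off the walls. Define
$$p(c\mid a,b)=\frac{\gamma^2V(c)^{2\theta}}{(2\pi)^{N-1}}\lim_{R\to\infty}\int_{\mathbb R_{\ge0}^{N-1}}\chi(|y|/R)\,B(a,\xi)B(b,\xi)\overline{B(c,\xi)}\,V(\xi)^{2\theta}dy .\tag{4.4}$$
Part (1) follows from Proposition 3.2.

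*Smoothness.* For $h=0$ replace $\overline{\Psi^0_c}$ by $\Psi^0_{-c}$, which agrees with it for real $c$. Then $I_0^R$ becomes an entire function of $(a,b,c)\in\mathbb C^{3N}$.

Consider complex points within distance $1/R$ of a compact real set that avoids the walls. For large $R$ the matrices $\mathbf D_r^{-1}$ stay bounded at these points. By (1.2), the vectors $\Psi^0$ stay bounded for $|y|\le4R$. So the proof of (4.1) gives $I_0^{2R}-I_0^R=O(R^{-m})$ at these points, for every $m$.

By Cauchy's estimates, each derivative of order $n$ of $I_0^{2R}-I_0^R$ is $O(R^{n-m})$ on the real compact set. Summing over $R=1,2,4,\dots$ shows that $I_0$ is $C^\infty$ off the walls. Hence $p$ is $C^\infty$ on the generic triples.

*Convergence.* We may assume $\varepsilon<1$. Suppose $R\ge1$ and $2hR\le\pi/N$. On $|y|\le2R$ we then have $\eta(hy)=1$ and $W_h=W_0\,(1+O(h^2R^2))$. Lemma 2.4 gives
$$|I_h^R-I_0^R|\le ChR^{d+1}.\tag{4.5}$$
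Together with (4.1), this yields $|I_h-I_0|\le C_m(hR^{d+1}+R^{-m})$.

Take $R=h^{-\varepsilon/(d+1)}$, which is allowed for small $h$, and take $m\ge(d+1)/\varepsilon$. Then $I_h-I_0=O(h^{1-\varepsilon})$. Proposition 3.1 now gives (1.5) for large $k$. The remaining values of $k$ involve only finitely many triples of partitions, and are covered by enlarging $C$. ∎

**Proof of Theorem 1.3.** (1) By (4.2), $I_0^R$ converges locally uniformly on the regular triples. So (4.4) defines a continuous function there, and it is the density by Proposition 3.2.

The estimate (4.5) did not use any condition on the walls. Combining it with (4.2) gives
$$|I_h-I_0|\le C\bigl(hR^{d+1}+R^{1-\theta N/2}\bigr).$$
Let $h\to0$ and then $R\to\infty$, and apply Proposition 3.1.

(2) Let $a,b$ be partitions with $N$ distinct positive parts, and put $\mu=ka$, $\nu=kb$. By triangularity, $P_\mu P_\nu$ equals $P_{\mu+\nu}$ plus terms that are lower in dominance order. Hence (2.2) gives
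$$k^{N-1}g^{\mu+\nu}_{\mu\nu}=\frac{k^{N-1}P_{\mu+\nu}(1^N)}{P_\mu(1^N)P_\nu(1^N)}\sim\frac1\gamma\Bigl(\frac{V(a+b)}{V(a)V(b)}\Bigr)^{\theta}k^{(N-1)(1-\theta N/2)}.$$
If $\theta\le2/N$, this stays bounded away from $0$.

On the other hand, $g^\lambda_{\mu\nu}=0$ for $\lambda=\mu+\nu+(1,0,\dots,0,-1)$. After division by $k$, both sequences of triples tend to the regular triple $(a,b,a+b)$. This rules out locally uniform convergence to a continuous function. ∎

**Proof of Corollary 1.4.** The convergence statements are the cases $\theta=\frac12$ and $\theta=2$ of Theorems 1.2 and 1.3. It remains to decide when $p$ is positive at a generic triple.

The possible spectra of $X+Y$ form a compact set. If $c$ lies outside it, then $p$ vanishes near $c$.

Otherwise, choose $X_0,Y_0$ with spectra $a,b$ whose sum has spectrum $c$. Consider the addition map from the product of the two orbits to the self-adjoint matrices of trace $|c|$. A traceless self-adjoint matrix orthogonal to the image of its differential at $(X_0,Y_0)$ commutes with both $X_0$ and $Y_0$.

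If such a matrix were nonzero, one of its eigenspaces would be a proper nonzero subspace invariant under $X_0$ and $Y_0$. Taking traces on that subspace would put $(a,b,c)$ on a wall. So the addition map is a submersion at $(X_0,Y_0)$.

The map to the spectrum is also a submersion there, because $c$ has distinct entries. The density is therefore bounded below by a positive constant near $c$. By continuity, $p(c\mid a,b)>0$. ∎

**Concluding Remarks.** For $\theta\le2/N$, which includes zonal polynomials with $N\le4$, our results give the limit only off the walls. Theorem 1.3(2) shows that some restriction is necessary. We have not determined at which individual points of the walls the convergence survives. That would require a separate study of the components of (4.3) on which $\mathbf D_r$ vanishes.
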